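\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{SOS model partition function and elliptic projections\\
from one theta-function identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pakuliak, Rubtsov and Silantyev proved that the projection of a product of
total currents in the elliptic current algebra gives the partition function of
the SOS model with domain-wall boundary conditions, and that this function is
an explicit sum over permutations. We give a short proof of their theorem.
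The partition function is read off from an exchange relation by one
substitution, and the projection is identified by taking residues. Both steps
rest on the three-term identity for the theta-function. They use neither the
Yang--Baxter equation nor elliptic interpolation.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of a theorem of Pakuliak,
Rubtsov and Silantyev \cite[Theorem~1]{PRS}. That theorem identifies three
objects: the partition function of the elliptic Solid-On-Solid (SOS) model with
domain-wall boundary conditions (DWBC), a sum over the symmetric group, and the
kernel of the projection of a product of elliptic currents.

Projections of currents go back to Enriquez and Rubtsov \cite{ER}, and their
elliptic version to Enriquez and Felder \cite{EF}. Khoroshkin and Pakuliak
\cite{KhP} computed them for $U_q(\widehat{\mathfrak{sl}}_2)$ and recognized
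the 6-vertex partition function in the answer. The sum over permutations is one
of the elliptic weight functions of Tarasov and Varchenko \cite{TV}.

The proof in \cite{PRS} has two halves. The lattice half follows Korepin
\cite{Kor} and Izergin \cite{Ize}. One deduces the symmetry of the partition
function from the dynamical Yang--Baxter equation, finds its quasi-periodicity
and a recursion by analysing configurations, and shows by induction that these
properties determine it. Rosengren \cite[Theorem~4.1]{Ros} found the same
argument independently, and his is the shortest version we know. The approaches
by the algebraic Bethe Ansatz \cite{FV,Bor} and by functional equations
\cite{Gal,Lam} also start from the Yang--Baxter equation. For the algebraic half
we know only the proof of \cite{PRS}. It commutes a half-current through the
product, solves a linear system for the extra terms by elliptic interpolation,
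iterates, and sums the result by a many-term addition formula.

We replace both halves by consequences of the single identity \eqref{three}
below. On the lattice side this identity moves a path across one vertex. Moving
the path across all vertices expands one weight function in terms of others,
with partition functions as coefficients, and a substitution kills every term
except the domain-wall one. On the algebraic side the same identity shows that
a certain integral operator respects the commutation relation of the currents.
By the residue theorem this operator fixes the positive modes and kills the
negative ones, so it is the projection. The symmetry, quasi-periodicity and
recursion of the partition function come out at the end as corollaries.

Several ingredients are known. The idea that the elliptic $R$-matrix relates
weight functions with different orderings, which is our
Proposition~\ref{exchange}, is due to Felder, Tarasov and Varchenko \cite{FTV};
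see also \cite[Section~3.6]{FRV}. The triangularity of special values of weight
functions is standard \cite{TV,FRV}. Writing a partition function as a
specialized Bethe sum attached to the boundary is the idea of Baxter's perimeter
Bethe Ansatz for the 6-vertex model \cite{Bax}. The kernel \eqref{G} was found in
\cite{PRS}, and we verify it directly. Our contribution is this verification,
together with the short route from \eqref{three} to the whole theorem. We prove
everything we use, except that the algebra, its Hopf pairing and its projection
exist \cite{EF}, which the statement of the theorem presupposes.

Section~\ref{secSOS} describes the model and computes its partition function.
Section~\ref{secP} computes the projection and proves the theorem. The appendix
contains the proof of the theta-function identity.

\section{The SOS model and its partition function}
\label{secSOS}

\subsection{Description of the model}

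Let $\operatorname{Im}\tau>0$ and $\Gamma=\mathbb Z+\tau\mathbb Z$. Let $\theta$
be the odd entire function with
\[
 \theta(u+1)=-\theta(u),\qquad
 \theta(u+\tau)=-e^{-2\pi iu-\pi i\tau}\theta(u),\qquad \theta'(0)=1 .
\]
Its zeros are simple and form the lattice $\Gamma$. In this section all
parameters are generic complex numbers.

Take $n$ vertical lines with parameters $u_1,\dots,u_n$, from right to left, and
$n$ horizontal lines with parameters $v_1,\dots,v_n$, from bottom to top.
A configuration assigns heights to the $(n+1)^2$ faces so that neighbouring
heights differ by $\pm1$. The \emph{sign} of an edge is the change of height
when the edge is crossed rightwards or downwards. Suppose that the edges above,
to the right of, below and to the left of the vertex $(i,j)$ have signs
$\alpha,\beta,\gamma,\delta$, so that $\alpha+\beta=\gamma+\delta$, and that its
upper left face has height $d$. Then the Boltzmann weight of the vertex is
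$R(u_i-v_j;\hbar d)^{\alpha\beta}_{\gamma\delta}$, where the nonzero entries of
$R(u;\mu)$ are
\begin{equation}\label{weights}
\begin{gathered}
 R^{++}_{++}=R^{--}_{--}=a=\theta(u+\hbar),\\
 R^{+-}_{+-}=b=\frac{\theta(u)\theta(\mu+\hbar)}{\theta(\mu)},\qquad
 R^{-+}_{-+}=\bar b=\frac{\theta(u)\theta(\mu-\hbar)}{\theta(\mu)},\\
 R^{-+}_{+-}=c=\frac{\theta(\hbar)\theta(\mu+u)}{\theta(\mu)},\qquad
 R^{+-}_{-+}=\bar c=\frac{\theta(\hbar)\theta(\mu-u)}{\theta(\mu)} .
\end{gathered}
\end{equation}
Fix the height of the upper left corner face to be $\lambda/\hbar$, and put
$\lambda_m=\lambda+(m-1)\hbar$. The DWBC prescribe the sign $+$ on the top and
left external edges and the sign $-$ on the right and bottom ones. The partition
function $Z^{+-}_{-+}(\{u\},\{v\};\lambda)$ is the sum, over such
configurations, of the product of the $n^2$ weights.

\subsection{Weight functions and the exchange relation}

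Put
\[
 A_\mu(u,v;t)=\theta(\mu-u+t)\,\theta(v-t+\hbar),\qquad
 B_\mu(u,v;t)=\theta(u-t)\,\theta(\mu-\hbar-v+t).
\]
The classical three-term identity, proved in the appendix, can be written as
\begin{multline}\label{three}
 A_\mu(u,v;t)B_{\mu+2\hbar}(u,v;t')-A_\mu(v,u;t)B_{\mu+2\hbar}(v,u;t')\\
 =\theta(\mu+\hbar)\,\theta(u-v)\,\theta(\mu+t+t'-u-v)\,\theta(t'-t+\hbar).
\end{multline}

A \emph{word} $w=z_1^{\epsilon_1}\cdots z_N^{\epsilon_N}$ is a sequence of
parameters $z_p$, each marked with a sign $\epsilon_p$. Let $p_1<\dots<p_n$ be
the positions of the plus signs, and let
$\mu_p=\lambda+\hbar(\epsilon_1+\dots+\epsilon_{p-1})$. Define a function of
$t_1,\dots,t_n$ by
\begin{equation}\label{M}
 M[w]=\prod_{m=1}^n\Big(\theta(\mu_{p_m}-z_{p_m}+t_m)
  \prod_{q<p_m}\theta(z_q-t_m)\prod_{q>p_m}\theta(z_q-t_m+\hbar)\Big).
\end{equation}
The \emph{weight function} of $w$ is $\Phi[w]=\Sym M[w]$, where
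\begin{equation}\label{Sym}
 \Sym F=\sum_{\sigma\in S_n}F(t_{\sigma(1)},\dots,t_{\sigma(n)})
  \prod_{k>m}g(t_{\sigma(k)}-t_{\sigma(m)}),\qquad
 g(t)=\frac{\theta(t-\hbar)}{\theta(t)} .
\end{equation}
Thus $\Phi[w]$ has one term for each way of assigning the variables
$t_1,\dots,t_n$ bijectively to the letters marked $+$.

\begin{prop}\label{exchange}
Let $x$ and $y$ be words, and let $\mu$ be $\lambda$ plus $\hbar$ times the sum
of the signs of $x$. Then
\begin{equation}\label{exch}
 \theta(u-v+\hbar)\,\Phi[x\,u^\alpha v^\beta y]
 =\sum_{\gamma+\delta=\alpha+\beta}
  R(u-v;\mu)^{\alpha\beta}_{\gamma\delta}\,\Phi[x\,v^\delta u^\gamma y].
\end{equation}
In particular, $\Phi[u_1^+\cdots u_n^+]$ is symmetric in $u_1,\dots,u_n$.
\end{prop}

\noindent
Let $x$ contain $k-1$ plus signs. For $\alpha\beta={--},{+-},{-+},{++}$, the
product $M[x\,u^\alpha v^\beta y]$ equals, respectively,
\[
 E,\qquad E\,A_\mu(u,v;t_k),\qquad E\,B_\mu(u,v;t_k),\qquad
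 E\,A_\mu(u,v;t_k)B_{\mu+2\hbar}(u,v;t_{k+1}).
\]
Here $E$ collects the factors of \eqref{M} that involve a letter of $x$ or $y$.
It depends on $\alpha,\beta$ only through $\alpha+\beta$ and is symmetric in
$u,v$. In the last case it is also symmetric in $t_k,t_{k+1}$.

The case $--$ is now clear. Put $t'=v-\hbar$ in \eqref{three} and divide by
$\theta(\mu)$. Separately, replace $(\mu,t,t')$ in \eqref{three} by
$(\mu-2\hbar,u+2\hbar,t)$ and divide by $-\theta(\mu)$. The results are
\begin{align*}
 a\,A_\mu(u,v;t)-\bar c\,A_\mu(v,u;t)&=b\,B_\mu(v,u;t),\\
 a\,B_\mu(u,v;t)-c\,B_\mu(v,u;t)&=\bar b\,A_\mu(v,u;t),
\end{align*}
with the weights \eqref{weights} taken at $(u-v;\mu)$. These give the cases $+-$
and $-+$. In the case $++$, identity \eqref{three} itself gives
\begin{equation}\label{plusplus}
 M[x\,u^+v^+y]-M[x\,v^+u^+y]=\theta(t_{k+1}-t_k+\hbar)\,S,
\end{equation}
where $S$ is entire and symmetric in $t_k,t_{k+1}$. Since
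$\theta(t+\hbar)g(t)$ is odd, the terms of $\Sym$ applied to the right-hand side
cancel in pairs. \qed

\subsection{Calculation of the partition function}

\begin{prop}\label{lattice}
The partition function with DWBC is
\begin{equation}\label{ZPhi}
 Z^{+-}_{-+}(\{u\},\{v\};\lambda)
 =\prod_{m=1}^n\frac{\theta(\hbar)}{\theta(\lambda_m)}\cdot
  \Phi[u_1^+\cdots u_n^+](v_1,\dots,v_n).
\end{equation}
\end{prop}

\noindent
Consider a path through the faces from the upper left corner to the lower right
one, with steps to the right and down. It crosses each line once, and the
parameters and signs of the crossed edges spell a word. A path that passes above
and to the right of the vertex $(i,j)$ reads $u_i^\alpha v_j^\beta$ there.
A path that passes on the other side reads $v_j^\delta u_i^\gamma$. The number
$\mu$ in Proposition~\ref{exchange} is $\hbar$ times the height of the upper left
face of this vertex. So \eqref{exch} moves the path across a vertex and produces
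its Boltzmann weight.

Start from the path along the top and right boundaries and move it across all
$n^2$ vertices. We obtain
\begin{multline}\label{sweep}
 \prod_{i,j=1}^n\theta(u_i-v_j+\hbar)\cdot
 \Phi[u_n^+\cdots u_1^+\,v_n^-\cdots v_1^-]\\
 =\sum_{\gamma,\delta}Z_{\gamma\delta}\,
 \Phi[v_n^{\delta_n}\cdots v_1^{\delta_1}\,u_n^{\gamma_n}\cdots u_1^{\gamma_1}],
\end{multline}
where each word has $n$ plus signs. The coefficient $Z_{\gamma\delta}$ is the
partition function with signs $+$ at the top, $-$ on the right, $\gamma_i$ at the
bottom and $\delta_j$ on the left.

Now put $t_j=v_j$ for all $j$. By \eqref{M}, a term on the right vanishes if some
$t_j$ is assigned to a letter standing after the letter $v_j$. So in a nonzero
term $t_n$ is assigned to the first letter, $t_{n-1}$ to the second, and so on.
This forces all $\delta_j=+$ and all $\gamma_i=-$, and leaves a single term.
Because $\theta(-t)g(t)=\theta(\hbar-t)$, this term equals
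\[
 Z^{+-}_{-+}\,\prod_{m=1}^n\theta(\lambda_m)
 \prod_{j\ne k}\theta(v_j-v_k+\hbar)\prod_{i,j=1}^n\theta(u_i-v_j+\hbar).
\]
On the left of \eqref{sweep}, the weight function becomes
$\Phi[u_n^+\cdots u_1^+](v_1,\dots,v_n)$ times the factor
$\theta(\hbar)^n\prod_{j\ne k}\theta(v_j-v_k+\hbar)$ contributed by the letters
$v_j^-$. Cancelling the common factors and using the symmetry in the $u_i$ gives
\eqref{ZPhi}. \qed

\begin{remark}
Both proofs use only \eqref{three} and the oddness of $\theta$. They therefore
apply without change to the trigonometric and rational SOS models, in which
$\theta(u)$ is replaced by $\pi^{-1}\sin\pi u$ or by $u$.
\end{remark}

\section{Projections of the elliptic currents}
\label{secP}

We use the definitions of \cite{EF} in the conventions of \cite{PRS}. As in
\cite{EF}, the parameter $\hbar$ is now formal, and functions of $\hbar$ stand
for their Taylor series. We assume $\lambda\notin\Gamma$. The symbol $\oint$
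denotes the formal residue, with the factors $2\pi i$ absorbed.

\subsection{The elliptic current algebra}

The algebra $\A$ is a complete, separated topological Hopf algebra over
$\C[[\hbar]]$, described by total currents $e(u)$, $f(u)$ and Cartan currents
$K^\pm(u)$. The only commutation relation we need is
\begin{equation}\label{ff}
 \theta(u-v+\hbar)f(u)f(v)=\theta(u-v-\hbar)f(v)f(u).
\end{equation}
The currents $K^\pm(u)$ are group-like, and
\[
 \Delta e(u)=e(u)\otimes1+K^-(u)\otimes e(u),\qquad
 \Delta f(u)=f(u)\otimes K^+(u)+1\otimes f(u).
\]
The subalgebras described by $f,K^+$ and by $e,K^-$ have a Hopf pairing. It obeys
$\langle xx',y\rangle=\langle x\otimes x',\Delta y\rangle$ and
$\langle x,yy'\rangle=\langle\Delta^{op}x,y\otimes y'\rangle$, and its nonzero
values on the currents are
\begin{equation}\label{pairing}
 \langle f(u),e(v)\rangle=\hbar^{-1}\delta(u,v),\qquad
 \langle K^+(u),K^-(v)\rangle=\frac{\theta(u-v-\hbar)}{\theta(u-v+\hbar)}
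 =\frac{g(u-v)}{g(v-u)} .
\end{equation}
Here $\delta(u,v)=\sum_{k\in\mathbb Z}u^kv^{-k-1}$, and the ratio is expanded for
$|u|\gg|v|$.

Introduce the spaces of test functions
\[
 \cO_n=\C[[u_1,\dots,u_n]][[\hbar]]\ \subset\
 \F_n=\C[[u_1,\dots,u_n]][u_1^{-1},\dots,u_n^{-1}][[\hbar]] .
\]
The part of degree $n$ of the completed subalgebra generated by $f(u)$ consists
of the elements
\[
 \hat f[s]=\oint du_1\cdots du_n\,s(u_1,\dots,u_n)\,f(u_n)\cdots f(u_1),
 \qquad s\in\F_n .
\]

\subsection{Definition of the projection}

The half-currents are
\[
 f^\pm_\nu(u)=\oint dv\,\frac{\theta(u-v-\nu)}{\theta(u-v)\theta(-\nu)}\,f(v),
\]
with $|v|\ll|u|$ for $f^+_\nu$ and $|v|\gg|u|$ for $f^-_\nu$. By the PBW theorem
of \cite[Section~1.4]{EF}, the modes of the ordered products
\begin{equation}\label{ordered}
 f^-_{\nu+2(n-1)\hbar}(u_n)\cdots f^-_{\nu+2m\hbar}(u_{m+1})\,
 f^+_{\nu+2(m-1)\hbar}(u_m)\cdots f^+_\nu(u_1),\qquad 0\le m\le n,
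\end{equation}
span the part of degree $n$ topologically. The projection $P^+_\nu$ is the
continuous $\C[[\hbar]]$-linear map that fixes \eqref{ordered} for $m=n$ and
kills it for $m<n$.

Write $P=P^+_{\lambda-(n-1)\hbar}$. The modes of a positive half-current are the
$\hat f[s]$ with $s\in\cO_1$. For $m<n$, the leftmost factor of \eqref{ordered}
is $f^-_{\lambda_n}(u_n)$, and
\[
 f^-_{\lambda_n}(u)=-\sum_{j\ge0}\frac{(-u)^j}{j!}\,\hat f[\ell_j],\qquad
 \ell_j(u)=\frac{d^j}{du^j}\,\frac{\theta(u+\lambda_n)}{\theta(u)\theta(\lambda_n)} .
\]
The remaining factors run through all ordered products of degree $n-1$. Hence the
definition of $P$ says that
\begin{equation}\label{Pprops}
 P\hat f[s]=\hat f[s]\quad(s\in\cO_n),\qquad\quad
 P\hat f[\ell_j(u_n)\,r]=0\quad(r\in\F_{n-1},\ j\ge0).
\end{equation}

\subsection{The projection as an integral transform}

Put $\Omega=\prod_{k>m}\theta(u_k-u_m)/\theta(u_k-u_m+\hbar)$ and
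\begin{align}
 G(u;t)&=\prod_{n\ge k>m\ge1}
 \frac{\theta(u_k-u_m)\,\theta(u_k-t_m+\hbar)}{\theta(u_k-u_m+\hbar)\,\theta(u_k-t_m)}
 \prod_{m=1}^n\frac{\theta(\lambda_m-u_m+t_m)}{\theta(\lambda_m)\,\theta(u_m-t_m)}
 \label{G}\\
 &=\frac{\Omega\cdot M[u_1^+\cdots u_n^+]}
        {\prod_m\theta(\lambda_m)\prod_{i,j}\theta(u_i-t_j)} .\label{GM}
\end{align}
We expand $G$ as a power series in $t_1,\dots,t_n,\hbar$, whose coefficients are
iterated Laurent series in the domain $|u_n|\gg\dots\gg|u_1|$.

\begin{prop}\label{projection}
The projection of the product of total currents is
\begin{equation}\label{Pint}
 P\big(f(u_n)\cdots f(u_1)\big)=\oint dt_1\cdots dt_n\,G(u;t)\,f(t_n)\cdots f(t_1).
\end{equation}
\end{prop}

\noindent
For $s\in\F_n$ let $Ts=\oint du_1\cdots du_n\,s(u)G(u;t)$. This is a power series
in $t_1,\dots,t_n,\hbar$, which we regard as an element of $\cO_n$. We must show
that the $\C[[\hbar]]$-linear map $Ds=P\hat f[s]-\hat f[Ts]$ is zero. We first
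check this on three types of test functions.

(a) \emph{Let $s\in\cO_n$.} Integrate over $u_1$ first. Since $|u_1|\ll|u_k|$ for
$k>1$, the only pole inside the contour is $u_1=t_1$. Taking the residue replaces
$u_1$ by $t_1$ in $s$ and removes from \eqref{G} all factors with $m=1$. What
remains has the same form in $u_2,\dots,u_n$. Repeating the step gives $Ts=s$, so
$Ds=0$ by \eqref{Pprops}.

(b) \emph{Let $s=\ell_j(u_n)\,r$ with $r\in\F_{n-1}$.} The functions $\ell_j(u_n)$
and $G$ are $1$-periodic in $u_n$. Under $u_n\mapsto u_n+\tau$ they are multiplied
by $e^{-2\pi i\lambda_n}$ and $e^{2\pi i\lambda_n}$, respectively. So when $sG$ is
expanded in all the other variables, each coefficient is an elliptic function of
$u_n$ with poles only on $\Gamma$. Such a function has zero residue at the origin.
Thus $Ts=0$, and $Ds=0$ by \eqref{Pprops}.

(c) \emph{Let $s=\theta(u_{k+1}-u_k+\hbar)\,r$ with $r\in\F_n$ symmetric in
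$u_k,u_{k+1}$.} Relation \eqref{ff} says that $\theta(u-v+\hbar)f(u)f(v)$ is
antisymmetric, so $\hat f$ vanishes on all test functions of this type. The
product $s\,\Omega$ is antisymmetric in $u_k,u_{k+1}$, and none of its
denominators contains both variables. The expansion of $sG$ is therefore the same
for both orders of $u_k$ and $u_{k+1}$, and we may interchange them under the
integral. This lets us replace $M[u_1^+\cdots u_n^+]$ in \eqref{GM} by its
antisymmetric part. By \eqref{plusplus}, that part is
$\frac12\theta(t_{k+1}-t_k+\hbar)S$ with $S$ symmetric in $t_k,t_{k+1}$. Hence $Ts$
is again of type (c), and $Ds=0$.

These three types span $\F_n$ modulo $\hbar$. Indeed, at $\hbar=0$ every function
antisymmetric in $u_k,u_{k+1}$ is of type (c), so modulo type (c) we may permute
the variables freely. The polar part of $\ell_j(u)$ is $(-1)^jj!\,u^{-j-1}$. We
can thus remove the poles of any $s$ in $u_1,\dots,u_n$, one variable after
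another, by subtracting finitely many terms $\ell_j(u_k)\,r$ with $r$ independent
of $u_k$. Each such term is a permutation of a function of type (b), and the
remainder is of type (a).

It follows that $D\F_n\subset\hbar D\F_n\subset\hbar^2D\F_n\subset\cdots$. Since
$\bigcap_N\hbar^N\A=0$, we get $D=0$. \qed

\subsection{The projection and the SOS model partition function}

The kernel is extracted from \eqref{Pint} by the Hopf pairing. Following
\cite{PRS}, define
\begin{multline}\label{Zn}
 Z^{(n)}(\{u\},\{v\};\lambda)=\prod_{i,j=1}^n\theta(u_i-v_j)
 \prod_{n\ge k>m\ge1}
 \frac{\theta(u_k-u_m+\hbar)\,\theta(v_k-v_m-\hbar)}{\theta(u_k-u_m)\,\theta(v_k-v_m)}\\
 \times\big(\hbar\theta(\hbar)\big)^n
 \Big\langle P^+_{\lambda-(n-1)\hbar}\big(f(u_n)\cdots f(u_1)\big),\,
 e(v_n)\cdots e(v_1)\Big\rangle .
\end{multline}
All factors are expanded in the domain
$|u_n|\gg\dots\gg|u_1|\gg|v_1|\gg\dots\gg|v_n|\gg|\hbar|$, and we identify a
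meromorphic function with its expansion there. We need the standard description of
the pairing as a symmetrization.

\begin{lemma}\label{pairlemma}
For $s\in\cO_n$,
\[
 \hbar^n\prod_{k>m}g(v_k-v_m)\cdot\big\langle\hat f[s],e(v_n)\cdots e(v_1)\big\rangle
 =(\Sym s)(v_1,\dots,v_n).
\]
\end{lemma}

\noindent
Pair $f(t_n)\otimes\dots\otimes f(t_1)$ with the iterated coproduct of
$e(v_n)\cdots e(v_1)$. The nonzero terms are indexed by $\sigma\in S_n$. In such a
term $f(t_m)$ is paired with the product of $e(v_{\sigma(m)})$ and the currents
$K^-(v_{\sigma(l)})$, $l<m$. We have $\Delta^{op}f=K^+\otimes f+f\otimes1$. So
$K^-(v_{\sigma(l)})$ contributes $\langle K^+(t_m),K^-(v_{\sigma(l)})\rangle$ if it
stands to the left of $e(v_{\sigma(m)})$, that is, if $\sigma(l)>\sigma(m)$, and it
contributes $1$ otherwise. By \eqref{pairing}, the coefficient of
$s(v_{\sigma(1)},\dots,v_{\sigma(n)})$ on the left-hand side is therefore
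\begin{equation}\label{inversions}
 \prod_{k>m}g(v_k-v_m)\prod_{\substack{l<m\\ \sigma(l)>\sigma(m)}}
 \frac{g(v_{\sigma(m)}-v_{\sigma(l)})}{g(v_{\sigma(l)}-v_{\sigma(m)})}
 =\prod_{k>m}g(v_{\sigma(k)}-v_{\sigma(m)}),
\end{equation}
as in \eqref{Sym}. \qed

\begin{theorem}[Pakuliak--Rubtsov--Silantyev]
For every $n\ge1$, the function \eqref{Zn} is the partition function of the SOS
model with DWBC, and
\begin{align}
 Z^{(n)}=Z^{+-}_{-+}={}&\prod_{k>m}\frac{\theta(v_k-v_m-\hbar)}{\theta(v_k-v_m)}
 \sum_{\sigma\in S_n}\prod_{\substack{l<l'\\ \sigma(l)>\sigma(l')}}
 \frac{\theta(v_{\sigma(l)}-v_{\sigma(l')}+\hbar)}{\theta(v_{\sigma(l)}-v_{\sigma(l')}-\hbar)}
 \prod_{k<m}\theta(u_k-v_{\sigma(m)})\notag\\
 &\times\prod_{k>m}\theta(u_k-v_{\sigma(m)}+\hbar)
 \prod_{m=1}^n\frac{\theta(u_m-v_{\sigma(m)}-\lambda-(m-1)\hbar)\,\theta(\hbar)}
                   {\theta(-\lambda-(m-1)\hbar)} .\label{final}
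\end{align}
This function has the following properties.
\begin{enumerate}
\item[(i)] It is symmetric in $u_1,\dots,u_n$ and in $v_1,\dots,v_n$.
\item[(ii)] In each $u_i$ it is an elliptic polynomial (see the appendix) of degree
$n$ with character $\chi(1)=(-1)^n$,
$\chi(\tau)=(-1)^ne^{2\pi i(\lambda+v_1+\dots+v_n)}$.
\item[(iii)] For $n\ge2$, with $Z^{(n-1)}$ taken at $u_1,\dots,u_{n-1}$,
$v_1,\dots,v_{n-1}$ and $\lambda$,
\[
 Z^{(n)}\big|_{u_n=v_n-\hbar}
 =\frac{\theta(\lambda+n\hbar)\,\theta(\hbar)}{\theta(\lambda+(n-1)\hbar)}
 \prod_{m=1}^{n-1}\big(\theta(v_n-v_m-\hbar)\,\theta(u_m-v_n)\big)\cdot Z^{(n-1)} .
\]
\item[(iv)] $Z^{(1)}=\theta(u_1-v_1-\lambda)\,\theta(\hbar)/\theta(-\lambda)$.
\end{enumerate}
\end{theorem}

\noindent
Insert \eqref{Pint} into \eqref{Zn} and apply Lemma~\ref{pairlemma} to each
coefficient of $G$ in the variables $u_i$. By \eqref{GM},
\[
 Z^{(n)}=\frac{\theta(\hbar)^n}{\Omega}\prod_{i,j}\theta(u_i-v_j)\cdot(\Sym G)(u;v)
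 =\prod_{m=1}^n\frac{\theta(\hbar)}{\theta(\lambda_m)}\cdot
 \Phi[u_1^+\cdots u_n^+](v_1,\dots,v_n).
\]
This is $Z^{+-}_{-+}$ by Proposition~\ref{lattice}, and it is the sum \eqref{final}
by \eqref{inversions}.

The symmetry in the $v_j$ is built into \eqref{Sym}, and the symmetry in the $u_i$
is part of Proposition~\ref{exchange}. Each term of \eqref{final} depends on $u_i$
through $n$ factors $\theta(u_i-x)$, and the numbers $x$ add up to
$\lambda+v_1+\dots+v_n$. This proves (ii). At $u_n=v_n-\hbar$, the factors
$\theta(u_n-v_{\sigma(m)}+\hbar)$ kill all terms with $\sigma(n)\ne n$. In each
remaining term the factors containing $u_n$ or $v_n$ multiply to the prefactor in
(iii), and the other factors form the corresponding term of $Z^{(n-1)}$. Finally,
(iv) is \eqref{final} for $n=1$. \qed

\appendix
\section{Elliptic polynomials and the three-term identity}

An \emph{elliptic polynomial} of degree $n$ with character $\chi$ is an entire
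function $\phi$ with $\phi(u+1)=\chi(1)\phi(u)$ and
$\phi(u+\tau)=\chi(\tau)e^{-2\pi inu-\pi in\tau}\phi(u)$. The product
$\theta(u-x_1)\cdots\theta(u-x_n)$ is such a function, with $\chi(1)=(-1)^n$ and
$\chi(\tau)=(-1)^ne^{2\pi i(x_1+\dots+x_n)}$.

To prove \eqref{three}, take the parameters generic and put $\rho=\mu+t+t'$. As a
function of $u$, each of the three terms is a constant times
$\theta(u-x_1)\theta(u-x_2)$ with $x_1+x_2=\rho$. So the terms have the same
character, and each is invariant under $u\mapsto\rho-u$. The left-hand side vanishes
at $u=v$, and hence at $u=\rho-v$. Its ratio to the right-hand side is thus an
elliptic function without poles, that is, a constant. At $u=t'$ both sides equal
$\theta(\mu+\hbar)\theta(t'-v)\theta(\mu+t-v)\theta(t'-t+\hbar)$, so the constant is
$1$. \qed

\end{document}
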